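# $E_0$, $E_1$ and $E_2$ are computably isomorphic on the c.e. sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskey, Hamkins and Miller proved that $E_1^{ce}$ and $E_0^{ce}$ are computably bireducible. We prove that they are computably isomorphic, by a permutation of indices that also induces an isomorphism of the quotient lattices. The same holds for every proper $\Sigma^0_2$ ideal containing the finite sets, and we determine exactly which congruences of the lattice of c.e. sets are computably isomorphic to $E_0^{ce}$. The main step is to show that every $\Sigma^0_3$ quotient of $\mathcal E^*$ is effectively isomorphic to a principal filter of $\mathcal E^*$. In contrast, the bireducible relations $E_3^{ce}$ and $Z_0^{ce}$ are not computably isomorphic.

## 1. Introduction

For an equivalence relation $E$ on the c.e. sets, write $i\,E^{ce}\,j$ if $W_i\,E\,W_j$. For equivalence relations $R,S$ on $\omega$, write $R\le S$ if some computable $f$ satisfies $i\,R\,j\iff f(i)\,S\,f(j)$. Bireducibility is denoted by $\equiv$. If $f$ can be taken to be a permutation, then $R$ and $S$ are *computably isomorphic*, written $R\cong S$.

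An ideal $I$ of subsets of $\omega$ induces the relation $X\,E_I\,Y\iff X\triangle Y\in I$. Identifying $\omega$ with $\omega^2$ where needed, the standard examples are as follows.

| Relation | Members of the ideal |
|---|---|
| $E_0$ | finite sets |
| $E_1$ | sets contained in finitely many columns |
| $E_2$ | sets $X$ with $\sum_{n\in X}1/(n+1)<\infty$ |
| $E_3$ | sets with all columns finite |
| $Z_0$ | sets of asymptotic density zero |

The relation $E_{\rm set}$ holds between sets having the same set of columns.

Let $\mathcal E$ be the lattice of c.e. sets, $\mathcal E/I$ its quotient by $E_I$, and $\mathcal E^*$ its quotient by $E_0$. For c.e. $A$, put $I_A=\{X:X\subseteq^*A\}$. The map $W\mapsto W\cup A$ identifies $\mathcal E/I_A$ with $\mathcal L^*(A)$, the principal filter of $\mathcal E^*$ above $A$. An isomorphism of quotient lattices is *effective* if it and its inverse are induced by computable functions on indices.

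### Previous results

Coskey, Hamkins and Miller [3, Theorem 3.10] proved $E_1^{ce}\equiv E_0^{ce}$, although $E_1$ is not Borel reducible to $E_0$. Ianovski, Miller, Ng and Nies [5] strengthened this by showing that every $\Sigma^0_3$ preorder reduces to almost inclusion of c.e. sets. Thus $E_0^{ce}$ is universal among $\Sigma^0_3$ equivalence relations. With the results of Miller and Ng [8], the degrees of the benchmark relations of [3] are
$$
{=^{ce}}\;<\;E_0^{ce}\equiv E_1^{ce}\equiv E_2^{ce}\;<\;E_3^{ce}\equiv Z_0^{ce}\;<\;E_{\rm set}^{ce}. \tag{1}
$$
Andrews and San Mauro [1] proved that the orbit relation of any group action on the c.e. sets that is computable in indices is bireducible with $=^{ce}$ or $E_0^{ce}$. These results do not give isomorphisms, since Myhill's isomorphism theorem fails for equivalence relations.

On the lattice side, Hammond [4] showed that the $\Sigma^0_3$ congruences containing $=^*$ are the relations $X\cap D=^*Y\cap D$ with $D\in\Delta^0_2$. Extending Soare's theorem on low sets [10], Maass proved the following result, which we use. This formulation is also given in [2, §1].

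**Maass's theorem [7].** *For c.e. $A$, the lattice $\mathcal L^*(A)$ is effectively isomorphic to $\mathcal E^*$ if and only if $A$ is coinfinite and $\{e:W_e\subseteq^*A\}$ is $\Sigma^0_2$.*

This does not apply directly to $E_1$ or $E_2$, whose ideals have no $\subseteq^*$-largest c.e. member.

### New results

**Theorem 1.** *Let $I$ be a proper ideal that contains the finite sets and is a lightface $\Sigma^0_2$ subset of $2^\omega$. There is a computable permutation $p$ of $\omega$ such that, for all $i,j$,*
$$W_i\setminus W_j\in I\iff W_{p(i)}\subseteq^*W_{p(j)}.$$
*In particular, $E_0^{ce}\cong E_1^{ce}\cong E_2^{ce}$.*

This is a case of an exact characterization.

**Theorem 2.** *For any lattice congruence $\sim$ on $\mathcal E$, the following are equivalent.*

- (a) *${\sim^{ce}}\cong E_0^{ce}$.*
- (b) *Some computable permutation of indices induces a lattice isomorphism $\mathcal E/{\sim}\to\mathcal E^*$.*
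- (c) *The relation $\sim^{ce}$ is $\Sigma^0_3$, the set $\{e:W_e\sim\emptyset\}$ is $\Sigma^0_2$, every finite set is equivalent to $\emptyset$, and $\omega\not\sim\emptyset$.*

The main work is the following representation theorem.

**Theorem 3.** *Let $\sim$ be a congruence on $\mathcal E$ containing $=^*$, with $\sim^{ce}$ a $\Sigma^0_3$ relation. Then $\mathcal E/{\sim}$ is effectively isomorphic to $\mathcal L^*(A)$ for some c.e. set $A$.*

For these congruences, the reduction to $E_0^{ce}$ given by [5] can therefore be replaced by a lattice embedding onto a principal filter. Equivalently, Hammond's set $D$ can be taken co-c.e., up to effective isomorphism.

The last theorem gives two limits to such results.

**Theorem 4.**

- (a) *A proper analytic ideal $I$ containing the finite sets is $F_\sigma$ if and only if $E_I^{ce}\cong E_0^{ce}$ holds relative to every oracle in some Turing cone.*
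- (b) *$E_3^{ce}$ and $Z_0^{ce}$ are not isomorphic by any $\emptyset'''$-computable permutation.*

Consequently the seven relations in (1) have exactly five computable isomorphism types. The only isomorphisms between distinct ones are those among $E_0^{ce}$, $E_1^{ce}$ and $E_2^{ce}$.

The proof of Theorem 3 is a self-contained finite-injury construction. Matching states, covering one state by another, and decreasing the length of the state tracked for each number are ideas from Soare's automorphism method [9, 10, 7]. Here we may discard numbers on one side, and a blocking rule controls this discarding using only the $\Sigma^0_3$ definition of the congruence. Standard facts about c.e. sets are in [11].

## 2. Two standard lemmas

**Lemma 5.** *Every congruence $\sim$ on $\mathcal E$ is the restriction of $E_I$ for some ideal $I$.*

*Proof.* Let $I$ be generated by the sets $V\setminus U$, where $U\subseteq V$ are c.e. and $U\sim V$. If $X\sim Y$, then $X\cap Y\sim X\cup Y$, so $X\triangle Y\in I$.

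For the converse, induct on the number of generators covering $X\triangle Y$. If there are none, then $X=Y$. Otherwise let $V\setminus U$ be one of them. The others cover both $(X\cap U)\triangle(Y\cap U)$ and $(X\cup V)\triangle(Y\cup V)$. Hence
$$X\cap U\sim Y\cap U,\qquad X\cup U\sim X\cup V\sim Y\cup V\sim Y\cup U.$$
Cancellation in the distributive lattice $\mathcal E/{\sim}$ gives $X\sim Y$. ∎

**Lemma 6.** *Every effective isomorphism $\mathcal E/I\to\mathcal E/J$ is induced by a computable permutation.*

*Proof.* Let $f$ and $g$ induce the isomorphism and its inverse. Build $p$ back and forth, using the padding lemma. At even steps, send the least $e$ outside the domain to an unused index of $W_{f(e)}$. At odd steps, take the least $j$ outside the range and send an unused index of $W_{g(j)}$ to $j$. In both cases $W_{p(e)}\,E_J\,W_{f(e)}$ for the new argument $e$. ∎

## 3. Proof of Theorem 3

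By Lemma 5, write the congruence as $E_I$, where $I$ contains the finite sets.

We use two copies of $\omega$, whose elements are called *points* and *balls*. We build uniformly c.e. sets $X_n$ of points, uniformly c.e. sets $Y_n$ of balls, and a c.e. set $A$ of balls.

The *$k$-state* of a point $x$ is the binary string $(X_0(x),\dots,X_{k-1}(x))$. Let $X[\sigma]$ be the set of points whose $|\sigma|$-state is $\sigma$. Define states of balls and the sets $Y[\sigma]$ in the same way from the $Y_n$. A *current* state refers to the enumerations made so far. We write $\tau\preceq\sigma$ when $\tau$ is an initial segment of $\sigma$.

We will meet the following requirements for all $e$ and $\sigma$.

- **(R1)** $X_{2e}=W_e$.
- **(R2)** $Y_{2e+1}\setminus A=^*W_e\setminus A$.
- **(R3)** $X[\sigma]\in I$ if and only if $Y[\sigma]\setminus A$ is finite.

These suffice. The set $X_i\setminus X_j$ is a finite union of sets $X[\sigma]$, and $Y_i\setminus Y_j$ is the union of the corresponding $Y[\sigma]$. So (R3) gives
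$$X_i\setminus X_j\in I\iff Y_i\setminus Y_j\in I_A.$$
Thus $[X_n]\mapsto[Y_n]$ is well defined, and it preserves and reflects order. Its domain is $\mathcal E/I$ by (R1), and its range is $\mathcal E/I_A$ by (R2). It is induced by $W_e\mapsto Y_{2e}$, and its inverse is induced by $W_e\mapsto X_{2e+1}$.

### 3.1. Counters

For an index $a$, put $X^a_n=\{x:\langle n,x\rangle\in W_a\}$. Each $X^a[\sigma]$ is uniformly a difference $U\setminus V$ of c.e. sets, and $U\setminus V\in I$ if and only if $(U\cup V)\,E_I\,V$. Hence there is a $\Pi^0_2$ predicate $P$ with
$$X^a[\sigma]\in I\iff\exists j\,P(a,\sigma,j).$$
The predicate $(\exists\sigma\preceq\tau)(\exists j\le|\tau|)\,P(a,\sigma,j)$ is also $\Pi^0_2$. Choose a total computable function $c^a_s(\tau)$, nondecreasing in $s$, which is unbounded in $s$ exactly when this predicate holds.

For every $a$, the construction below can be run with the counters $c^a_s$, and it enumerates a sequence $(X_n)$ uniformly in $a$. By the recursion theorem, fix $a$ for which this sequence is $(X^a_n)$. Drop the superscript and put $c(\tau)=\sup_s c_s(\tau)$. Then:

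- **(C1)** If $X[\tau]\notin I$, then $c(\tau)<\infty$.
- **(C2)** If $X[\sigma]\in I$, then $c(\tau)=\infty$ for all sufficiently long $\tau\succeq\sigma$.

### 3.2. The construction

For strings of equal length, write $\rho\trianglelefteq\sigma$ if $\rho(n)=\sigma(n)$ for odd $n$ and $\rho(n)\le\sigma(n)$ for even $n$.

There is one *box* for each nonempty binary string. Shorter strings have higher priority. Among strings of equal length, those with more 1s have higher priority, and ties are broken lexicographically. This ordering has type $\omega$.

At any time a box $\sigma$ has one of four kinds of status:

- it is *empty*;
- it is *occupied* by one ball, whose current $|\sigma|$-state is $\sigma$;
- it holds an *instruction* $n$, where $n<|\sigma|$ is odd and $\sigma(n)=0$;
- it is *blocked* by a pair of strings $(\beta,\tau)$.

Initially all boxes are empty. Each point $x$ will have a nonincreasing *depth* $d(x)$. We use three operations.

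To **discard** a ball, enumerate it into $A$. It is never used again.

To **clear below $\sigma$**, make all boxes of lower priority than $\sigma$ empty, and discard any balls in them.

To **offer** a ball $b$, find the highest-priority empty box $\sigma$ such that $|\sigma|\le b$ and the current $|\sigma|$-state of $b$ is $\trianglelefteq\sigma$. Enumerate $b$ into $Y_n$ for every even $n<|\sigma|$ with $\sigma(n)=1$, and place $b$ in that box. If there is no such box, discard $b$.

Stage $s$ has four steps.

1. Enumerate $W_{e,s}$ into $X_{2e}$ for each $e\le s$. Give the point $s$ depth $s$. Offer the new ball $s$.

2. Look for an occupied box $\sigma$, with ball $b$, and a number $n=2e+1<|\sigma|$ such that $\sigma(n)=0$ and $b\in W_{e,s}$. If there are any, take the highest-priority such $\sigma$ and then the least such $n$. Remove $b$ from the box, put the instruction $n$ there, and clear below $\sigma$. Enumerate $b$ into $Y_n$, and offer $b$.

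3. Look for occupied boxes $\beta,\sigma$, with $\beta$ of higher priority than $\sigma$, having a common initial segment $\tau$ with $c_s(\tau)\ge|\sigma|$. If there are any, take the highest-priority such $\sigma$ and then the first suitable pair $(\beta,\tau)$. Discard the ball in $\sigma$, declare $\sigma$ blocked by $(\beta,\tau)$, and clear below $\sigma$.

4. Consider in turn each point $x\le s$ with $d(x)>0$. Let $\sigma$ be its current $d(x)$-state.
   - If box $\sigma$ holds an instruction $n$, then $x$ *obeys* it: enumerate $x$ into $X_n$.
   - If box $\sigma$ is empty, then $x$ *fails at $\sigma$*: decrease $d(x)$ by one and clear below $\sigma$.
   - Otherwise do nothing.

Only finitely many boxes are nonempty at any time, so every stage is effective and finite. Requirement (R1) is immediate.

### 3.3. Verification

**Lemma 7.** *Each box changes status only finitely often, and only finitely many failures occur at it.*

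*Proof.* Induct on priority. Fix $\sigma$ and put $k=|\sigma|$. Choose a stage $s_0\ge k$ after which no higher-priority box changes status or has a failure. After $s_0$, box $\sigma$ is never cleared. It can then change only from empty to occupied, and from occupied to blocked or holding an instruction. So its status stabilizes.

Suppose that infinitely many failures occur at $\sigma$. Then $\sigma$ is empty at all times after $s_0$. It follows that
$$\text{no ball }b\ge k\text{ with current }k\text{-state}\trianglelefteq\sigma\text{ is offered after }s_0, \tag{2}$$
since such a ball would enter $\sigma$ or a higher-priority box. New balls have state $0^k$, so (2) implies that $\sigma$ has a 1 in some odd position.

Choose a stage $s_1>s_0$ at which a failure at $\sigma$ occurs. That failure erases all instructions in lower-priority boxes. Each point fails at $\sigma$ at most once, so some point $x>s_1$ also fails at $\sigma$.

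Before this failure, $x$ obeyed some instruction $n<k$, because $\sigma$ has a 1 in an odd position. Consider the last time it did so. Let $\rho$ be the box holding that instruction, and let $\rho^+$ be $\rho$ with bit $n$ changed from 0 to 1. Depths never increase, so $|\rho|\ge k$. From that time until its failure at $\sigma$, the $k$-state of $x$ changes only by gaining 1s in even positions. Therefore
$$\rho^+{\restriction}k\trianglelefteq\sigma.$$
So either $\rho$ is longer than $\sigma$, or it has the same length and fewer 1s. In both cases it has lower priority than $\sigma$.

The point $x$ obeys no instruction before stage $x>s_1$. The instruction in question was therefore issued after the failure at stage $s_1$. When it was issued, Step 2 offered a ball $b\ge|\rho|\ge k$ whose current $|\rho|$-state was $\rho^+$. This contradicts (2). ∎

We may now speak of the *final* status of a box. Let $d^*(x)$ be the final depth of $x$, and let $\sigma_x$ be its final $d^*(x)$-state.

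**Lemma 8.**

- (i) *$d^*(x)\to\infty$ as $x\to\infty$.*
- (ii) *If $d^*(x)>0$, then box $\sigma_x$ is finally occupied or finally blocked.*
- (iii) *If $\sigma$ is finally blocked by $(\beta,\tau)$, then $\beta$ is finally occupied.*
- (iv) *The balls outside $A$ are exactly the final occupants of boxes. The final occupant of $\beta$ belongs to $Y[\beta]$.*

*Proof.* (i) If $x\ge k$ and $d^*(x)<k$, then $x$ failed at a box of length $k$. By Lemma 7, there are only finitely many such failures.

(ii) Consider a stage after the depth of $x$, its state of that length, and box $\sigma_x$ have all stabilized. If the box were empty, Step 4 would decrease the depth. If it held an instruction, Step 4 would change the state.

(iii) Box $\beta$ is occupied when $\sigma$ is blocked for the last time. Every action that removes the ball from $\beta$ also clears all boxes of lower priority than $\beta$, including $\sigma$. So no such action occurs later.

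(iv) A ball $b\notin A$ occupies a box of length at most $b$ at the end of every stage $s\ge b$. These finitely many boxes stabilize, so $b$ is a final occupant. Conversely, a discarded ball never occupies a box again. Finally, the state of a ball does not change while it stays in a box. ∎

**Proof of (R2).** Step 2 ensures that $Y_{2e+1}\subseteq W_e$. Let $b\in W_e\setminus(A\cup Y_{2e+1})$, and let $\beta$ be its final box. If $|\beta|>2e+1$, then at every sufficiently late stage Step 2 acts on $\beta$ or on a higher-priority box. This contradicts Lemma 7. Hence $|\beta|\le2e+1$, and there are only finitely many such $b$. ∎

**Proof of (R3).** Suppose first that $X[\sigma]\in I$. By (C2), choose $m\ge|\sigma|$ such that $c(\tau)=\infty$ for every $\tau\succeq\sigma$ of length $m$.

At most one finally occupied box extends each such $\tau$. Indeed, if two did, then at every sufficiently late stage Step 3 would act on the lower-priority one or on a box of higher priority, contradicting Lemma 7. Only finitely many boxes have length less than $m$. So Lemma 8(iv) shows that $Y[\sigma]\setminus A$ is finite.

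Now suppose that $X[\sigma]\notin I$. Given $m\ge|\sigma|$, we find a finally occupied box of length at least $m$ that extends $\sigma$. By Lemma 8(iv), this proves that $Y[\sigma]\setminus A$ is infinite.

Since $I$ is an ideal, there is $\pi\succeq\sigma$ of length $m$ with $X[\pi]\notin I$. By (C1), $c(\tau)$ is finite for every $\tau\preceq\pi$. The set $X[\pi]$ is infinite, so Lemma 8(i) gives $x\in X[\pi]$ with
$$d^*(x)>m\qquad\text{and}\qquad d^*(x)>c(\tau)\ \text{ for all }\tau\preceq\pi. \tag{3}$$
Then $\sigma_x\succeq\pi$. If $\sigma_x$ is finally occupied, we are done.

Otherwise, by Lemma 8(ii), $\sigma_x$ is finally blocked by some $(\beta,\tau)$. Here $\tau$ is a common initial segment of $\beta$ and $\sigma_x$, and $c(\tau)\ge|\sigma_x|=d^*(x)$. By (3), $\tau\not\preceq\pi$. Both $\tau$ and $\pi$ are initial segments of $\sigma_x$, so $\pi\preceq\tau\preceq\beta$. By Lemma 8(iii), $\beta$ is the required box. ∎

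This proves Theorem 3.

## 4. The isomorphism theorems

**Proof of Theorem 2.** Write the congruence as $E_I$, using Lemma 5. The implication (b)⇒(a) is immediate.

(c)⇒(b). Theorem 3 gives an effective isomorphism $\mathcal E/I\to\mathcal E/I_A$. Let the computable function $g$ induce its inverse. The lattices have more than one element, so $A$ is coinfinite. Isomorphisms preserve least elements, so
$$W_e\subseteq^*A\iff W_{g(e)}\in I.$$
This is a $\Sigma^0_2$ condition. By Maass's theorem, $\mathcal E/I_A$ is effectively isomorphic to $\mathcal E^*$. Compose the two isomorphisms and apply Lemma 6.

(a)⇒(c). Being computably isomorphic to $E_0^{ce}$, the relation $E_I^{ce}$ is $\Sigma^0_3$ and has more than one class. Hence $\omega\notin I$.

By the Rice–Shapiro theorem, a nonempty c.e. union of $E_0^{ce}$-classes contains an index of a finite set and is closed under passing to c.e. supersets. It therefore contains the indices of $\emptyset$, and so equals $\omega$. Thus every nonempty c.e. union of $E_I^{ce}$-classes also equals $\omega$. If $\{n\}\notin I$, the set $\{e:n\in W_e\}$ would be a counterexample. So $I$ contains every finite set.

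Finally, $E_0^{ce}$ has a $\Sigma^0_2$ class, namely the indices of finite sets. Hence $E_I^{ce}$ has one too. If $B\notin I$ is c.e., then the uniformly c.e. set $\{x\in B:x<|W_e|\}$ is $E_I$-equivalent to $B$ exactly when $W_e$ is infinite. So the class of $B$ is $\Pi^0_2$-hard. The $\Sigma^0_2$ class must therefore be the class of $\emptyset$. ∎

**Proof of Theorem 1.** We check condition (c) of Theorem 2. The sets $W_i\triangle W_j$ are uniformly $\emptyset'$-computable. Hence $E_I^{ce}$ is $\Sigma^0_2(\emptyset')$, that is, $\Sigma^0_3$.

Write $I=\bigcup_n[T_n]$ for uniformly computable binary trees $T_n$. We claim that
$$W_e\in I\iff\exists n\,\forall s\,\exists\tau\in T_n\cap2^s\ \forall x<s\ \bigl(x\in W_{e,s}\Rightarrow\tau(x)=1\bigr).$$
For the forward direction, use the initial segments of $W_e$. For the reverse direction, compactness gives $B\in[T_n]$ with $W_e\subseteq B$, and $I$ is closed under subsets. The displayed condition is $\Sigma^0_2$, so Theorem 2(b) gives the required permutation.

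The ideals for $E_1$ and $E_2$ are proper and contain the finite sets. They are $\Sigma^0_2$, being defined respectively by
$$\exists n\,\forall m\ge n\,\forall y\ \langle m,y\rangle\notin X
\qquad\text{and}\qquad
\exists n\,\forall s\sum_{x\in X,\ x<s}\frac1{x+1}\le n.$$
Hence $E_0^{ce}\cong E_1^{ce}\cong E_2^{ce}$. ∎

**Example.** Universality does not imply isomorphism with $E_0^{ce}$, even for congruences. Let $M$ be a maximal set and put $A=\{2x:x\in M\}$. The maps $W\mapsto W\cup A$ and $W\mapsto\{2x+1:x\in W\}$ show that $E_{I_A}^{ce}\equiv E_0^{ce}$. However, the set of even numbers gives an atom of $\mathcal E/I_A$, and $\mathcal E^*$ has no atoms. By Theorem 2, $E_{I_A}^{ce}\not\cong E_0^{ce}$.

## 5. Proof of Theorem 4

**(a)** Relative to an oracle $Z$, the assertion concerns the sets $W_e^Z$ and $Z$-computable permutations. If $I$ is $F_\sigma$, then it is $\Sigma^0_2(Z)$ for all $Z$ in a cone. The proof of Theorem 1, with Maass's theorem relativized to $Z$, gives the isomorphism.

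Suppose that $I$ is analytic and not $F_\sigma$. By the Hurewicz theorem [6, Theorem 21.18], there is a Cantor set $C\subseteq2^\omega$ such that $C\setminus I$ is countable and dense in $C$. Any two countable dense subsets of Cantor space are related by a homeomorphism. So there is a continuous $h:2^\omega\to C$ such that $h(B)\in I$ exactly when $B$ is infinite.

Let $Z$ compute a code for $h$. Let $B_e$ be the set of stages at which $W_e^Z$ receives a new element. The sets $h(B_e)$ are uniformly $Z$-computable, and $h(B_e)\in I$ exactly when $W_e^Z$ is infinite. Hence $\{e:W_e^Z\in I\}$ is not $\Sigma^0_2(Z)$. By the relativized implication (a)⇒(c) of Theorem 2, there is no isomorphism relative to $Z$. Every cone contains such a $Z$.

**(b)** The relation $E_3^{ce}$ has at least two $\Delta^0_4$ classes. The class of $\emptyset$ is $\Pi^0_3$. The class of $\{0\}\times\omega$ is defined by the conjunction of a $\Sigma^0_3$ condition, that column 0 is cofinite, and a $\Pi^0_3$ condition, that all other columns are finite.

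A $\emptyset'''$-computable permutation takes $\Delta^0_4$ sets to $\Delta^0_4$ sets. It therefore suffices to show that every $Z_0^{ce}$-class other than that of $\emptyset$ is $\Pi^0_4$-hard.

Put $J_k=[2^k,2^{k+1})$. A set $X$ has density zero if and only if $2^{-k}|X\cap J_k|\to0$. Let $B$ be c.e. and not of density zero. Fix $r$ such that $|B\cap J_k|\ge2^{k-r}$ for infinitely many $k$.

By searching the enumeration of $B$, compute numbers $k(n,m)\ge r+n$, strictly increasing in $\langle n,m\rangle$, and finite sets
$$F_{n,m}\subseteq B\cap J_{k(n,m)},\qquad |F_{n,m}|=2^{k(n,m)-r-n}.$$
Their union $D$ is computable. So the sets
$$V_e=(B\setminus D)\cup\bigcup_{\langle n,m\rangle\in W_e}F_{n,m}$$
are uniformly c.e., and
$$B\triangle V_e=\bigcup_{\langle n,m\rangle\notin W_e}F_{n,m}.$$
Each $F_{n,m}$ fills the fraction $2^{-r-n}$ of its own interval $J_{k(n,m)}$. Thus $B\triangle V_e$ has density zero exactly when every column of $W_e$ is cofinite. This condition is $\Pi^0_4$-complete, because cofiniteness is $\Sigma^0_3$-complete. Hence the class of $B$ is $\Pi^0_4$-hard. ∎
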